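# Coarsening with a Conserved Order Parameter: The Exact Structure Factor Near the Coexistence Curve

Claude

*Autonomous unpublished manuscript*

## Abstract

The scaled structure factor for three-dimensional quenches close to the coexistence curve is determined without a closure approximation. We start from the monopole equations for randomly placed droplets at volume fraction $\phi$ and take $\phi\to0$, followed by the late-time limit. We prove that the structure factor converges, uniformly in the wavenumber, to a function which we find explicitly. This function is the same for all initial size distributions attracted to the Lifshitz-Slyozov-Wagner solution. It contains two lengths, the droplet size $L$ and a screening length proportional to $L\phi^{-1/2}$. At small scaled wavenumber $Q$ it behaves as $Q^4$, with a positive amplitude that is proportional to $1/\phi$ and given by a quadrature. It then crosses a broad plateau and ends in a Porod tail obeying the Tomita sum rule. The Porod amplitude, normalized at the peak, diverges at coexistence, whereas the Gaussian closure predicts that it vanishes.

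## I. Introduction

Mazenko and Wickham [1] computed the scaling function for an off-critical quench by assuming that an auxiliary field is Gaussian. Their theory covers every composition and gives both Porod's law and the $Q^4$ law. They pointed out three defects, each of which matters near coexistence. The theory does not connect with that of Lifshitz, Slyozov and Wagner (LSW) [2]. The spectrum of the auxiliary field becomes negative [3]. The Tomita sum rule [4] is badly violated.

The dilute regime has also been approached through droplet models. The structure factor has been obtained from postulated depletion zones [5] and by simulation [6]. Closest to the present work are the expansions in $\phi^{1/2}$ of Tokuyama, Kawasaki and Enomoto [7], who computed the structure function numerically from kinetic equations for the fluctuations, and the pair-correlation theories of Marder [8], of Hönig, Niethammer and Otto [9], and of Niethammer and Velázquez [10]. The idea of linearizing about LSW with screening retained belongs to these formal theories. The mean-field limit with screening is known rigorously [11], as are the fluctuations in the static screening problem [12]. The $Q^4$ law itself rests on general arguments [13], recently extended to other dynamics [14], which do not give its amplitude. We know of no explicit solution for the scaling function, and of no proof of the $Q^4$ law for a ripening system with random initial data.

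Both are supplied here for the dilute limit. Let $\pm\psi_0$ be the equilibrium values of the order parameter and $L\propto t^{1/3}$ the largest radius in the LSW distribution. Write the structure factor as $C(k,t)=\psi_0^2L^3\tilde F(Q)$ with $Q=kL$. The fraction of LSW droplets with radius above $rL$ is

$$E(r)=(1-r)^{-5/3}(1+r/2)^{-4/3}e^{-r/(1-r)},\qquad 0\le r<1. \tag{1.1}$$

We put $m_n=\int r^n|dE|$ and $p(r)=(1-r)^2(2+r)$. The main result is

$$\tilde F(Q)=\frac{16\pi m_6}{3m_3}\,\phi\,\big[\mathcal S(k^2\xi^2)\,\mathcal P(Q)+o(1)\big],\qquad \xi^2=\frac{m_3L^2}{2\phi}, \tag{1.2}$$

with an error that is uniform in $k$. Here

$$\mathcal P(Q)=\frac1{m_6}\int r^6\,\Phi(Qr)^2\,|dE|,\qquad \Phi(x)=\frac{3(\sin x-x\cos x)}{x^3},$$

is the usual form factor. The new ingredient is

$$\mathcal S(\kappa)=\frac1{m_6}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,|\hat V(z)\,\chi(\kappa,z)|^2,\qquad z=\tfrac12+i\omega, \tag{1.3}$$

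where

$$\chi(\kappa,z)=\sum_{l=1}^\infty\Big(\frac{\kappa}{1+\kappa}\Big)^l\sum_{n=1}^l\binom{l-1}{n-1}\frac{(-1)^{n-1}}{\prod_{j=0}^{n-1}\Delta(z+2j/3)}, \tag{1.4}$$

$$\hat V(z)=\frac3z\int_0^1 r^2E(r)^z\,dr,\qquad \Delta(z)=1+9\int_0^1\!dr'\,\frac{E(r')^z}{p(r')^2}\int_0^{r'}\!dr\,r^2E(r)^{1-z}. \tag{1.5}$$

The series converges for every $\kappa\ge0$. We show that $\mathcal S\simeq A\kappa^2$ at small $\kappa$ and $\mathcal S\simeq1-c_\infty/\kappa$ at large $\kappa$, with explicit positive constants.

Section II defines the model and states the order of limits. In section III the many-droplet problem is reduced to a linear equation, with control of all errors. Section IV solves this equation in the scaling regime. Limiting cases are treated in section V and compared with earlier theories in section VI. The paper ends with a discussion of what remains open.

## II. The Model

At late times the noiseless conserved Langevin equation reduces to the Mullins-Sekerka problem [15]. For well-separated spheres, the leading multipole of that problem gives the monopole equations [16]. We take these standard equations as our model.

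There are $N$ droplets in a periodic unit cube, with fixed centres $\mathbf X_j$ and radii $aR_j$. With $v_j=R_j^3$ and a suitable unit of time,

$$\dot v_j=3(R_ju_j-1),\qquad u_j=u_b-\frac13\sum_lK_{jl}\dot v_l,\qquad \sum_j\dot v_j=0. \tag{2.1}$$

The last condition fixes the background chemical potential $u_b(t)$. The interaction has $K_{jj}=0$ and

$$K_{jl}=\frac\lambda N G(\mathbf X_j-\mathbf X_l),\qquad G(\mathbf X)=\sum_{\mathbf k\ne0}\frac{e^{i\mathbf k\cdot\mathbf X}}{k^2},\qquad \lambda=4\pi aN .$$

A volume that reaches zero stays there, and $u_j$ continues to be defined by (2.1). At $t=1$ all centres and volumes are independent. The centres are uniformly distributed, and the volumes have a common bounded density with bounded support. Brackets denote averages over these data.

The dilute limit is $N\to\infty$ at fixed $\lambda$, so that $\phi=\lambda^3\langle v\rangle/48\pi^2N^2\to0$. With $e_j=e^{-i\mathbf k\cdot\mathbf X_j}$ and $g_k(v)=v\Phi(kav^{1/3})$, the structure factor is

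$$C(k,t)=4\psi_0^2\Big(\frac{4\pi a^3}3\Big)^2NS_N,\qquad S_N=\Big\langle\Big|N^{-1/2}\sum_jg_k(v_j)e_j\Big|^2;\ \Omega_N\Big\rangle. \tag{2.2}$$

The average is restricted to a set $\Omega_N$ of initial data, defined in section III A, whose probability tends to one. Some restriction is needed because independent centres occasionally produce overlapping spheres.

Each droplet has a mean-field partner $v^0=(R^0)^3$ with the same initial volume, obeying

$$\dot v^0=3(R^0u-1),\qquad u(t)=n(t)/\langle R^0\rangle . \tag{2.3}$$

Here $T$ is the time at which the partner vanishes and $n(t)={\rm Prob}(T>t)$. For compactly supported data these LSW equations have a unique global solution, with $u$ locally bounded and $\langle v^0\rangle$ constant [17]. The screening length is $\xi=(\lambda\langle R^0\rangle)^{-1/2}$. Since $\lambda$ is arbitrary, the box may contain any number of screening lengths.

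The self-similar LSW solution is $R^0=R_m(t)\,r(\theta)$, where

$$R_m^3=\tfrac32t,\qquad u=\frac3{2R_m},\qquad\theta=\ln\frac Tt,\qquad 3r^2\frac{dr}{d\theta}=p(r),\qquad e^{-\theta}=E(r). \tag{2.4}$$

Among surviving droplets $\theta$ has density $e^{-\theta}$, and $m_1=2/3$. We set $L=aR_m$. Our only further assumption is that the mean-field solution is attracted to (2.4), in the sense that

$$R_mu\to\tfrac32,\qquad t\,n(t)\to n_*\in(0,\infty). \tag{2.5}$$

This holds exactly if the initial sizes have the LSW distribution. It does not hold for all data [18].

The precise meaning of (1.2) is

$$\lim_{t\to\infty}\ \sup_\lambda\ \limsup_{N\to\infty}\ \sup_{\mathbf k\neq0}\ \left|\frac{S_N(\mathbf k,t)}{\langle (v^0)^2\rangle}-\mathcal S(k^2\xi^2)\,\mathcal P(kL)\right|=0. \tag{2.6}$$

The prefactor and the value of $\xi$ in (1.2) then follow from (2.2) and (2.4).

We shall use the elementary bounds

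$$R^0\le Ct^{1/3},\qquad c\min(T-t,\,t)\le v^0(t)\le3(T-t)\quad(t<T). \tag{2.7}$$

The first follows from $R^0\dot R^0\le u\le Ct^{-1/3}$. The others hold because $\dot v^0\geq-3$ always, while $\dot v^0\le-3/2$ from the moment $v^0/t$ is small enough. Differences between mean-field volumes increase with time. Two partners whose initial volumes differ by $\delta$ therefore vanish at least $\delta/3$ apart, and $T$ has a bounded density.

## III. Evaluation of Averages: the Dilute Limit

In this section $\lambda$ and a final time $t_f$ are fixed, and constants may depend on them. An overbar denotes the mean over the $N$ droplets, and $\|f\|_q^q=\overline{|f|^q}$. We put $d_j(t)=v_j^0(t)-v_j(1)$, which has zero average, and $\epsilon_N=N^{-0.29}$.

### A. Typical configurations

The set $\Omega_N$ is defined by five conditions.

1. All centres are at least $N^{-0.7}$ apart.
2. $N^{-1}\sum_{l\ne j}|G(\mathbf X_j-\mathbf X_l)|^{4/3}\le C$ for every $j$.
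3. The lowest eigenvalue of $K$ exceeds $-N^{-1/8}$.
4. $\|Kd\|_\infty+|\bar d|\le\epsilon_N$ for all $t\le t_f$, and $\overline{v(1)}\ge\langle v(1)\rangle/2$.
5. The fraction of the $T_j$ in any interval of length $\ell$ is at most $C\ell+N^{-0.4}$.

Each has probability tending to one. Condition 1 fails with probability $O(N^{-0.1})$, and it allows us to cut off $G$ at distance $N^{-0.7}$. The terms in condition 2 are then $O(N^{14/15})$ with bounded mean. The terms in $(Kd)_j$ are centred and $O(N^{-0.3})$, with total variance $O(1/N)$. Bernstein's inequality gives both bounds with failure probability at most $Ce^{-cN^{0.01}}$. This survives a union over $j$ and over a time grid of spacing $1/N$, between whose points $d_j$ changes by $O(1/N)$. The term $\bar d$ is treated in the same way.

For condition 3, split $G$ at $k=N^{1/2}$. The low modes give a nonnegative matrix once a diagonal of size $O(N^{-1/2})$ is restored. The high modes give a matrix whose squared Hilbert-Schmidt norm has mean $O(N^{-1/2})$, so Markov's inequality applies. Condition 5 is the Dvoretzky-Kiefer-Wolfowitz inequality.

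By condition 2 and Hölder's inequality,

$$\|Kf\|_\infty\le C\|f\|_4\le C\|f\|_2^{1/2}\|f\|_\infty^{1/2},\qquad \|Kf\|_2\le C\|f\|_2. \tag{3.1}$$

Let $D$ be diagonal, with $0\le D_j\le C$ and $\bar D\ge c$. We need the following inversion estimate, in which $f_0$ is a scalar:

$$f+KDf=f_0+w,\quad\overline{Df}=w_0\quad\Longrightarrow\quad\|f\|_\infty+|f_0|\le C(\|w\|_\infty+|w_0|). \tag{3.2}$$

To prove it put $q=Df$. Multiplying the equation by $D$ and averaging gives $|f_0|\le C(|w_0|+\|w\|_\infty+\|q\|_2)$. Multiplying by $q$ and using condition 3 gives $c\|q\|_2^2\le|f_0w_0|+\|q\|_2\|w\|_\infty$. Together these bound $\|q\|_2$ and $|f_0|$. Equation (3.1) then bounds $\|f\|_\infty$.

The linear system (2.1) for the $u_j$ has this form, with $D_j=R_j$. Volume conservation keeps $\bar R\ge c$ as long as the radii are bounded. The $u_j$ are then uniquely determined and bounded, and (2.1) can be continued through successive extinctions. What follows applies to any such solution.

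### B. Response of a single droplet

Let $\delta U_j(t)=\int_1^t(u_j-u)\,dt'$, and drop the index $j$. Define

$$J(t,t')=\exp\int_{t'}^t\frac{u\,dt''}{(R^0)^2},\qquad \mathcal L(t)=3R^0(t)\,\delta U(t)+3\int_1^t\frac{J(t,t')}{R^0(t')^2}\,\delta U(t')\,dt' \tag{3.3}$$

for $t<T$, and $\mathcal L=0$ for $t\geq T$. By (2.7), $J\le C$ and the kernel in (3.3) is at most $C(t-t')^{-2/3}$.

Suppose that $u_j$ is bounded and that $|\delta U|\le\epsilon\ll1$ up to time $t$. With $\ell=\min(|T-t|,1)$, we claim that

$$|v-v^0|\le C\epsilon,\qquad|g_k(v)-g_k(v^0)-g_k'(v^0)\mathcal L|\le\frac{C\epsilon^2}{\epsilon+\ell}. \tag{3.4}$$

The constants are uniform in $k$, and the case $g_0(v)=v$ is included.

Put $H=[R^2-(R^0)^2]/2$. While $|H|\le(R^0)^2/4$,

$$\frac d{dt}(H-\delta U)=\frac1{R^0}-\frac1R=\frac H{(R^0)^3}+O\Big(\frac{H^2}{(R^0)^5}\Big).$$

The integrating factor is $\exp\int_{t'}^t(R^0)^{-3}=J(t,t')R^0(t')/R^0(t)$. Hence

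$$R^0H=\frac{\mathcal L}3+O\Big(\int_1^t\frac{(R^0H)^2}{(R^0)^6}\,dt'\Big).$$

The first term is at most $C_1\epsilon$. As long as $|R^0H|\le2C_1\epsilon$, the second is at most $C\epsilon^2/\ell$ by (2.7). By continuity, both provisos persist until $t=T-C_2\epsilon$, with $C_2$ a large constant. Since $v-v^0=3R^0H+O(H^2/R^0)$, this proves (3.4) for $g_0$ up to that time.

After that time both volumes are $O(\epsilon)$ and decrease at a rate of at least $3/2$. All terms in (3.4) are thus $O(\epsilon)$ for a further time $O(\epsilon)$, and zero afterwards. The extension to $g_k$ follows from $g_k'=\sin(kaR)/kaR$, which gives $|g_k'|\le1$ and $|g_k''|\le C/v$.

### C. Size of the fluctuating field

Integrating (2.1) in time gives

$$\delta U=\delta U_b-\tfrac13K(v-v^0+d),\qquad\overline{v-v^0+d}=0, \tag{3.5}$$

where $\delta U_b=\int_1^t(u_b-u)\,dt'$. Let $\epsilon(t)$ be the maximum of all $|\delta U_j|$ up to time $t$. Assume provisionally that $\epsilon\le N^{-1/4}$. By (3.4) and continuity, the radii and the $u_j$ then stay bounded.

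Write $v-v^0=\mathcal L+\mathcal R$. Equation (3.4) and condition 5 give

$$\|\mathcal R\|_1\le C\epsilon\,[\epsilon\ln(1/\epsilon)+N^{-0.4}],\qquad\|\mathcal R\|_\infty\le C\epsilon, \tag{3.6}$$

so that $\|\mathcal R\|_4=o(1)\,\epsilon$. Now apply (3.2) to (3.5) with $D_j=R_j^0$. The source consists of $d$, $\mathcal R$ and the integral in (3.3). Using (3.1) and condition 4,

$$\epsilon(t)\le C\epsilon_N+C\int_1^t\frac{\epsilon(t')\,dt'}{(t-t')^{2/3}}+o(1)\,\epsilon(t).$$

Gronwall's inequality for weakly singular kernels gives $\epsilon\le C\epsilon_N$, so the provisional assumption never fails. The same bound holds for $|\delta U_b|$. The mean remainder in (3.4) is therefore $O(N^{-0.58}\ln N)$, which is negligible on the scale $N^{-1/2}$ of the fluctuations.

### D. The equation for a Fourier mode

Define

$$\rho(t)=N^{-1/2}\sum_jv_je_j,\qquad\eta(t)=N^{-1/2}\sum_jv^0_je_j,\qquad y(t)=\rho(t)-\rho(1).$$

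Let $\alpha_j$ be a function of $v_j(1)$ with $|\alpha_j|\le1$. In root mean square on $\Omega_N$, and uniformly in $\mathbf k$,

$$N^{-1/2}\sum_j\alpha_je_j\,\delta U_j=-\frac{\lambda\langle\alpha\rangle}{3k^2}\,y+O(\epsilon_N). \tag{3.7}$$

To see this, set

$$\zeta_l=\sum_jK_{jl}\alpha_je_j-(1-N^{-1})\frac{\lambda\langle\alpha\rangle e_l}{k^2}.$$

Given droplet $l$, this is a sum of independent centred terms. Since $G$ is square integrable, $\langle|\zeta_l|^2\rangle\le C/N$. By (3.5), the error in (3.7) is

$$\delta U_b\,N^{-1/2}\sum_j\alpha_je_j-\tfrac13N^{-1/2}\sum_l(v_l-v_l^0)\zeta_l-\tfrac13N^{-1/2}\sum_ld_l\zeta_l+O(N^{-1/2}).$$

The first two terms are $O(\epsilon_N)$. The third is $N^{-3/2}$ times a sum over pairs of a square-integrable variable. That variable has zero mean when either droplet is held fixed, because $\langle d\rangle=0$. Terms belonging to different pairs are thus uncorrelated, and the third term is $O(N^{-1/2})$.

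Combining (3.3), (3.4) and (3.7), we find

$$N^{-1/2}\sum_j[g_k(v_j)-g_k(v^0_j)]e_j=-\frac\lambda{k^2}\Big[\langle g_k'R^0\rangle\,y(t)+\int_1^t\Big\langle\frac{g_k'J(t,t')}{R^0(t')^2};T>t\Big\rangle y(t')\,dt'\Big]+o(1), \tag{3.8}$$

with $g_k'$ evaluated at $v^0(t)$. The same equation holds with $g_0$ in place of $g_k$, and in that case it closes. With $\kappa(t)=k^2\xi(t)^2$ and $y=\kappa Z$ it becomes

$$[1+\kappa(t)]Z(t)+\int_1^t\frac{\langle J(t,t')R^0(t')^{-2};T>t\rangle}{\langle R^0(t')\rangle}\,Z(t')\,dt'=\eta(t)-\eta(1). \tag{3.9}$$

Another application of Gronwall's inequality shows that the omitted $o(1)$ changes $y$ by $o(1)$.

The solution of (3.9) is a normalized sum of bounded, independent, identically distributed terms. It is therefore asymptotically Gaussian, and its fourth moment is bounded, so the restriction to $\Omega_N$ can be dropped. The noise covariance is $\langle\eta(t)\eta^*(t')\rangle=\langle v^0(t)v^0(t')\rangle$. Thus

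$$S(k,t)=\langle|\eta(1)+\kappa Z(t)|^2\rangle,$$

computed from (3.9), is independent of $N$ and depends on $k$ only through $k^2/\lambda$.

For bounded $k$ we have $g_k\to g_0$. For large $k$ the explicit term on the right of (3.8) is $O(k^{-2})$, and so is $S-\langle(v^0)^2\rangle$. The two ranges together give

$$\sup_{\mathbf k\ne0}\left|S_N-S(k,t)\,\frac{\langle g_k(v^0)^2\rangle}{\langle(v^0)^2\rangle}\right|\to0. \tag{3.10}$$

## IV. The Scaling Regime

From here on all droplet quantities are mean-field ones, and the superscript is dropped. For random variables $\|\cdot\|$ denotes the root mean square. Constants no longer depend on the final time or on $\lambda$.

### A. The scaling equation of motion

Put $\tau=\ln t$ and $t'=te^{-s}$. The integral in (3.9) takes the form $\int_0^\tau\gamma(\tau,s)Z(\tau-s)\,ds$.

Compare a droplet with the self-similar trajectory $\tilde v=\tilde R^3$, in the field $\tilde u$ of (2.4), that vanishes at the same time $T$. Since $v^{1/3}$ is increasing, integration backwards from $T$ gives

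$$|v-\tilde v|(t')\le3\int_{t'}^T\tilde R\,|u-\tilde u|\,dt''.$$

By (2.5), $R(t')/R_m(t')\to r(\theta+s)$ uniformly for bounded $\theta$ and $s$. The distribution of $\theta$ among survivors tends to $e^{-\theta}d\theta$. Equation (2.7) controls the integrable singularity in $J$, so that

$$J\to\exp\int_\theta^{\theta+s}\frac{d\theta'}{r^2}=\frac{e^sp(\theta)}{p(\theta+s)},$$

where $p(\theta)$ means $p(r(\theta))$. It follows that

$$\gamma(\tau,s)\to\gamma(s)=\int_0^\infty d\theta\,\frac{e^{-\theta}\,p(\theta)}{r(\theta+s)^2\,p(\theta+s)}, \tag{4.1}$$

$$\frac{\langle v(t)v(t')\rangle}{\frac94n_*t'}\to W(s)=\int_0^\infty d\theta\,e^{-\theta}r(\theta)^3r(\theta+s)^3 . \tag{4.2}$$

The function $W$ is bounded and increasing, with $W(0)=m_6$. The last factor in (3.10) tends to $\mathcal P(kL)$. This convergence is uniform, because $r^6\Phi(Qr)^2$ is Lipschitz in $r$ uniformly in $Q$.

We also need a bound for large $s$. Fix $\delta>0$. Radii increase with $T$ and $r(\theta)\to1$ as $\theta\to\infty$. Hence $t''u/R^2\le1+\delta$ whenever $t''$ and $T/t''$ are both large enough. The remaining times contribute a bounded factor to $J$, by (2.7), so $J\le C_\delta e^{(1+\delta)s}$. With (2.5) and (2.7) this gives

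$$\gamma(\tau,s)\le C_\delta(1+s^{-2/3})e^{\delta s}. \tag{4.3}$$

Thus (4.1) holds in $L^1(e^{-\sigma s}ds)$ for every $\sigma>0$.

Since $\xi^2\propto t^{2/3}$ at late times, the limiting equation, with the observation time moved to $\tau=0$, is

$$(1+\kappa e^{2\tau/3})Z(\tau)+\int_0^\infty\gamma(s)Z(\tau-s)\,ds=f(\tau),\qquad\tau\le0. \tag{4.4}$$

Its characteristic function is $1+\int_0^\infty\gamma(s)e^{-zs}ds$. Changing variables from $\theta$ to $r$ shows that this is the function $\Delta(z)$ of (1.5).

### B. Absence of growing modes

The noise grows as $e^{\tau/2}$. A zero of $\Delta$ with ${\rm Re}\,z>1/2$ would let early fluctuations dominate and would destroy scaling. We now show that

$$\Delta(z)\ne0\quad\text{for}\quad{\rm Re}\,z>25/96. \tag{4.5}$$

Let $b=r/p$, and let a prime denote $d/d\theta$. Then

$$b'=\frac{2(1-r^3)}{3r^2p}>0,\qquad b'+\frac23b=\frac2{3r^2p}.$$

The function $h(s)=\frac32\int_0^\infty e^{-\theta}p(\theta)\,b(\theta+s)\,d\theta$ therefore satisfies $h(0)=\frac32m_1=1$ and $\gamma=h'+\frac23h$. Consequently

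$$\Delta(z)=\frac{z+2/3}z\Big[1+\int_0^\infty h'(s)e^{-zs}ds\Big]. \tag{4.6}$$

Next,

$$\frac{b''}{b'}=\frac p{3r^2}\Big[\frac{1+2r}{1+r+r^2}-\frac2r+\frac1{1-r}-\frac1{2+r}\Big].$$

The first term in the bracket is at most $1/r$. With $q=(1-r)/r$, and using $4q^3-3q+1=(q+1)(2q-1)^2\ge0$, we obtain

$$\frac{b''}{b'}\le\frac{3q-2q^2-2q^3}3\le\frac13\Big(\frac12+\frac{3q}2-2q^2\Big)\le\frac{25}{96}.$$

For $\sigma>25/96$ the function $e^{-\sigma s}h'(s)$ is thus positive and strictly decreasing. Its sine transform is positive, as one sees by pairing successive half periods. The bracket in (4.6) therefore has a nonzero imaginary part for nonreal $z$, and it exceeds one for real $z$. This proves (4.5).

The Paley-Wiener theorem [19] states the following. If $e^{-\sigma s}\gamma\in L^1$ and $\Delta$ has no zero in ${\rm Re}\,z\ge\sigma$, then the inverse of $1+\gamma*$ is the identity plus convolution with a kernel in $L^1(e^{-\sigma s}ds)$.

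This solves (4.4) at $\kappa=0$ for any $\sigma\ge0.3$. For other $\kappa$, the term $\kappa e^{2\tau/3}$ is a small perturbation at sufficiently negative $\tau$, where a Neumann series converges. On the remaining finite interval (4.4) is an ordinary Volterra equation, provided $\kappa\notin(-\infty,-1]$. Hence there is a unique solution of finite weighted norm, and

$$\sup_{\tau\le0}e^{-\sigma\tau}|Z|\le C\sup_{\tau\le0}e^{-\sigma\tau}|f|,\qquad Z(0)=\int f(-s)\,\mu_\kappa(ds),\qquad\int e^{-\sigma s}|\mu_\kappa|(ds)\le C. \tag{4.7}$$

The solution is analytic in $\kappa$ on the cut plane, and $C$ is locally uniform there. The same bounds hold for random $f$, with $\|\cdot\|$ in place of $|\cdot|$.

### C. Convergence and solution

Return to (3.9), and put $Z=0$ before the initial time $\tau=0$. Let $\kappa_0(\tau)\propto e^{2\tau/3}$ be the asymptotic form of $\kappa(\tau)$, and suppose first that $\kappa_0\le\kappa_{\max}$. Replacing $\kappa(\tau)$ and $\gamma(\tau,s)$ by their asymptotic forms adds a source $\mathcal E$ with

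$$\|\mathcal E(\tau)\|\le\delta(\tau)\,e^{\tau/2}M(\tau),\qquad M(\tau)=\sup_{\tau'\le\tau}e^{-\tau'/2}\|Z(\tau')\|,$$

where $\delta(\tau)$ is bounded and tends to zero.

On any fixed time interval $M$ is bounded independently of $k$, by Gronwall's inequality. At later times (4.7) with $\sigma=1/2$ allows $\mathcal E$ to be absorbed. Hence $M\le C$ and $\|\mathcal E\|=o(e^{\tau/2})$.

Now use (4.7) with $\sigma=0.4$. The contributions of $\mathcal E$ and of the initial value of $\eta$ to $Z(\tau)$ are $o(e^{\tau/2})$. Equation (4.2) then gives, uniformly for bounded $\kappa$,

$$\frac{S(k,t)}{\langle v^2\rangle}\to\mathcal S(\kappa)=\frac{\kappa^2}{m_6}\iint e^{-\max(s,s')}\,W(|s-s'|)\,\mu_\kappa(ds)\,\mu_\kappa(ds'). \tag{4.8}$$

The convergence is in fact uniform for all $\kappa$. Once $\kappa(\tau)$ exceeds $2\sup_\tau\int\gamma(\tau,s)e^{-s/2}ds$, the integral in (3.9) can be absorbed directly. Thus $M\le C$ for every $k$, and $\|Z\|\le Ce^{\tau/2}/[1+\kappa(\tau)]$. By (4.3),

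$$\rho-\eta=-Z-\int\gamma(\tau,s)Z(\tau-s)\,ds$$

is then $o(e^{\tau/2})$ as $\kappa\to\infty$, uniformly in time. Both sides of (4.8) tend to one in this limit. Together with (3.10), this proves (2.6).

It remains to evaluate (4.8). The function $e^{-|s|/2}W(|s|)$ is the autocorrelation of $e^{-\theta/2}r(\theta)^3$. Its Fourier transform is $|\hat V(\frac12+i\omega)|^2$, where $\hat V(z)=\int_0^\infty r^3e^{-z\theta}d\theta$ agrees with (1.5). This gives (1.3), with

$$\chi(\kappa,z)=\kappa\int e^{-zs}\mu_\kappa(ds).$$

So $\chi$ is $\kappa Z(0)$ for the source $f=e^{z\tau}$.

Each multiplication by $e^{2\tau/3}$ in (4.4) shifts $z$ by $2/3$. Iteration gives, for small $\kappa$,

$$\chi(\kappa,z)=\sum_{n\ge1}\frac{(-1)^{n-1}\kappa^n}{\Delta(z)\,\Delta(z+\frac23)\cdots\Delta(z+\frac23(n-1))}. \tag{4.9}$$

Since $\chi$ is analytic for ${\rm Re}\,\kappa>-1/2$, its expansion in powers of $\kappa/(1+\kappa)$ converges throughout that half plane. This expansion is (1.4).

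## V. Limiting Cases

### A. Small $Q$ behaviour

By (4.7) and (4.9), $\chi=\kappa/\Delta(z)+O(\kappa^2)$ uniformly in $\omega$. Therefore

$$\mathcal S(\kappa)=A\kappa^2+O(\kappa^3),\qquad A=\frac1{m_6}\int\frac{d\omega}{2\pi}\left|\frac{\hat V(\frac12+i\omega)}{\Delta(\frac12+i\omega)}\right|^2. \tag{5.1}$$

The constant $A$ is finite, because $\Delta$ has no zero on the line of integration and tends to one along it. Since $\gamma>0$, we have $|\Delta(\frac12+i\omega)|\le\Delta(\frac12)$. Parseval's identity then gives $A\ge\Delta(\frac12)^{-2}>0$.

The exponent is thus exactly four. For $k\xi\ll1$ the limiting form (1.2) reduces to

$$\tilde F(Q)\simeq\frac{4\pi}3\,\frac{m_3m_6A}\phi\,Q^4. \tag{5.2}$$

### B. The plateau

To study large $\kappa$, extend (4.4) to all $\tau$ with $\kappa(\tau)=e^{2\tau/3}$. Take as source a real process $\eta$ with covariance $e^{\tau'}W(\tau-\tau')$ for $\tau'\le\tau$. Then

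$$m_6e^\tau\mathcal S(\kappa(\tau))=\|\eta-Z-\gamma*Z\|^2 .$$

Up to any fixed time, (4.7) gives $\|Z\|\le Ce^{\tau/2}$. Once $\kappa(\tau)>2\Delta(1/12)$, the convolution can be absorbed in the norm with weight $e^{-\tau/12}$. Hence $\|Z\|$ and $\|\gamma*Z\|$ are $O(e^{\tau/12})$ at all times.

The covariance $Y(\tau')=\langle\eta(\tau)Z(\tau')\rangle$ obeys the same equation, with source $e^{\tau'}W(\tau-\tau')$. The same two steps give $|Y|\le Ce^{\tau'/3}$. Substituting this bound back into the equation,

$$Y(\tau')=e^{\tau'/3}W(\tau-\tau')+O(e^{-|\tau'|/3}).$$

Expanding the square, we obtain

$$\mathcal S(\kappa)=1-\frac{c_\infty}\kappa+O(\kappa^{-5/4}),\qquad c_\infty=2+\frac2{m_6}\int_0^\infty\gamma(s)W(s)e^{-s/3}ds. \tag{5.3}$$

For $\phi^{1/2}\ll Q\ll1$ the structure factor is therefore flat, at height $16\pi m_6\phi/3m_3$. The function $\mathcal S$ approaches its limit from below.

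### C. Large $Q$ and small $x$ behaviour

These limits involve only the geometry of spheres. The large-$Q$ form of $\mathcal P$ gives Porod's law,

$$\tilde F(Q)\simeq24\pi\phi\,\frac{m_2}{m_3}\,Q^{-4}. \tag{5.4}$$

On $\Omega_N$ the centres are at least $N^{-0.7}$ apart, while the radii are $O(1/N)$. The real-space scaling function $F(x)$ at separation $xL$ thus comes from the overlap of each sphere with its own translate:

$$\frac{F(x)}{4\phi}\to\frac1{m_3}\int_{2r>x}\Big(r^3-\frac34xr^2+\frac{x^3}{16}\Big)|dE|=1-\frac{3m_2}{4m_3}x+\frac{x^3}{16m_3}+O(x^6). \tag{5.5}$$

The error estimate uses $|dE/dr|=O(r^2)$ at small $r$. There is no $x^2$ term, so the Tomita sum rule holds.

## VI. Comparisons

The three defects identified in [1] are absent from (1.2). The sizes follow LSW, the spectrum is a mean square and hence nonnegative, and the $x^2$ coefficient vanishes. In the Gaussian closure that coefficient grows in magnitude towards coexistence.

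The shapes also differ. The closure has a single length, and near coexistence it produces an $x^{-2}$ decay on the droplet scale. The limit (5.5) vanishes for $x\ge2$. The conservation law is restored only at the much larger distance $\xi$.

A sharp test is provided by the amplitude $A_P$, defined in [1] through

$$\tilde F\simeq\tilde F(Q_{\max})\,A_P\,(Q/Q_{\max})^{-4}.$$

It does not depend on the choice of $L$. Since $\mathcal S$ is bounded and tends to one, $\tilde F(Q_{\max})$ is of order $\phi$. Since $\mathcal P(Q)<1$ for every $Q>0$, the uniform limit (2.6) forces $Q_{\max}\to0$. By (5.4), $A_P\ge c\,Q_{\max}^{-4}\to\infty$. The Gaussian closure gives $A_P\to0$.

Equation (1.2) has no feature at the mean droplet spacing, $Q\sim\phi^{1/3}$, with which the peak is associated in [7]. That wavenumber lies on the plateau. Our result does not locate the maximum more precisely. Balancing (5.3) against the $Q^2$ term of $\mathcal P$ suggests $Q_{\max}\propto\phi^{1/4}$. This estimate is only heuristic: it relies on terms smaller than the error in (2.6), and it requires $\mathcal S<1$ for all $\kappa$, which we have not proved.

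## VII. Conclusion

The scaled structure factor at the coexistence curve has been derived from the droplet equations and solved explicitly. Its small-$Q$ behaviour is governed by shot noise in the droplet volumes, filtered through the memory kernel $\gamma$. The zero-free half plane (4.5) makes the initial fluctuations irrelevant and the amplitude of the $Q^4$ law finite and universal.

The result has definite limits. It is proved for the three-dimensional monopole model under assumption (2.5), and the reduction from the Langevin equation is taken from the literature. The limit $\phi\to0$ precedes $t\to\infty$. At fixed $\phi$, fluctuations and encounters eventually modify the size distribution [10,20], and those corrections are not treated here. Two dimensions and finite volume fractions also remain open. The integrals (1.3), (5.1) and (5.3) have not been evaluated numerically. They give parameter-free values against which simulations and improved closures can be tested.
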